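# Universality of Attracting Dynamics in the Turbulence Model of Gledzer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gledzer's real shell model, with the standard three-dimensional coefficients, is studied analytically, with the time-independent force as the adjustable quantity. When the number $n$ of shells is large or infinite, every smooth flow on a closed manifold is reproduced, to any prescribed accuracy, on an exponentially attracting invariant manifold. Attracting quasi-periodic motion with $k$ frequencies occurs for $n\ge 20k-1$. Open sets of forces produce attracting sets with a number of positive Lyapunov exponents proportional to $n$, or to the logarithm of the Grashof number; both orders are optimal. For $n=6$, Shilnikov chaos is proved. No numerical computation is used.

**Keywords:** shell model, bifurcation, chaos, quasi-periodic motion, invariant manifold

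---

A basic question about a model of turbulence is which long-time motions a steady force can sustain in it. For the shell model of Gledzer (1973) [1] and its complex form due to Ohkitani and Yamada (1989) [2], the answers have been mostly numerical. Biferale *et al.* (1995) [3] observed a limit cycle, a torus and chaos. Umeki (2006) [4] observed frequency locking, period doubling and chaos with six real variables. He found no three-frequency motion, and asked how this chaos is related to the high-dimensional state seen with many shells. On the rigorous side, Constantin, Levant and Titi (CLT 2006, 2007) [5, 6] showed that the dimension of the global attractor is at most logarithmic in the Grashof number, and that suitable forces attain this order. Their lower bound counts unstable directions of a fixed point, so it does not show that any motion is chaotic. I know of no earlier proof of chaos for the deterministic model.

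For other fluid equations, Cadiot (2026) [7] gave a computer-assisted proof of a homoclinic tangle in steadily forced Navier–Stokes flow. Vakulenko (2015, 2019) [8] obtained all hyperbolic dynamics in thermally driven flows, using the realization of vector fields introduced by Poláčik (1991) [9]. Torres de Lizaur (2021) [10] approximately embedded arbitrary flows in the inviscid Euler equation on suitable high-dimensional manifolds. This paper proves a realization theorem for the Gledzer model, on manifolds that attract open sets of initial data. The general strategy is that of [8, 9]. The new difficulty is that the nonlinearity is fixed and couples only neighbouring shells on a line, so the interactions of the target system cannot be prescribed one by one.

We use the model in the form of Eq. (8) of [4]:

$$\dot v_i=2^{i-5}v_{i+1}v_{i+2}-2^{i-7}v_{i-1}v_{i+1}-2^{i-8}v_{i-1}v_{i-2}-\nu4^{i-2}v_i+f_i ,\tag{1}$$

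where $1\le i\le n$ and variables outside this range vanish. For $n=\infty$, we take $f$ square summable, and (1) is a semilinear parabolic equation in the space $\sum4^iv_i^2<\infty$. Up to scaling, it is the real form of the Sabra model treated in [6].

Put $v_i=2^{i+7}\nu u_i$ and $f_i=8^{i+1}\nu^2g_i$, and take $\nu t/4$ as the time. With $\Gamma=\mathrm{diag}(4^{i-1})$,

$$\dot u=\Gamma\,(N(u)-u+g),\qquad N_i(u)=512u_{i+1}u_{i+2}-16u_{i-1}u_{i+1}-u_{i-1}u_{i-2}.\tag{2}$$

Every $u$ is a fixed point for the force $g=u-N(u)$. Its Jacobian is $L=\Gamma(J(u)-I)$, where $J=DN$ is linear in $u$. For the unit vector $u=e_i$, the nonzero entries of $J$ are

$$J_{i-2,i-1}=J_{i-1,i+1}=512,\quad J_{i-1,i-2}=J_{i+1,i+2}=-16,\quad J_{i+1,i-1}=J_{i+2,i+1}=-1.\tag{3}$$

Fix an integer $\ell\ge1$. Let $\Sigma$ be a closed invariant manifold with flow $\varphi_t$, and let $\Psi_t$ be the linearized flow on its normal (quotient) bundle. We call $\Sigma$ *normally attracting* if, for some $t>0$,

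$$\sup_\Sigma\|\Psi_t\|\cdot\max\Big(1,\ \sup_\Sigma\|D\varphi_{-t}|_{T\Sigma}\|\Big)^{\ell+1}<1.\tag{4}$$

Such a manifold attracts a full neighbourhood exponentially.

Let $X=(X_\lambda)$ be a smooth family of vector fields on a closed manifold $M$. The parameter $\lambda$ ranges over a closed connected manifold $\Lambda$, which may be a point. A family of systems $Y_\lambda$ *carries $X$ within $\delta$* if there are a constant $c>0$ and embeddings $\Phi_\lambda$ of $M$, jointly of class $C^{\ell+1}$, such that:

- the manifolds $\Phi_\lambda(M)$ are invariant, and their union is normally attracting for the system extended by $\dot\lambda=0$;
- $\|c\,\Phi_\lambda^*Y_\lambda-X_\lambda\|_{C^\ell(M\times\Lambda)}<\delta$.

**Theorem 1.** *Suppose that $\Lambda$ is a point, or that no $X_\lambda$ has a zero. For every $\ell$ and $\delta>0$ there is $n_0$ with the following property. For every $\nu>0$ and $n_0\le n\le\infty$, there is a smooth family of steady forces $f_\lambda$, supported on the first $n_0$ shells, for which (1) carries $X$ within $\delta$. If $\Lambda$ is a point, all nearby forces have the same property.*

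**Corollary 2.** *Let $\nu>0$ and $k\ge1$.*

*(a) Let $\omega\in\mathbb R^k$ be Diophantine and $20k-1\le n\le\infty$. For some steady force, (1) has a normally attracting $k$-torus whose flow is conjugate to the linear flow with frequency vector proportional to $\omega$.*

*(b) There is an absolute constant $C$ such that, for $Ck\le n\le\infty$ and for a nonempty open set of forces with $\log(|f|/\nu^2)\le Ck$, (1) has a normally attracting manifold with a uniformly expanded invariant tangent subbundle of rank $k$. Every ergodic measure on it has at least $k$ positive Lyapunov exponents.*

The order of $n$ in (b) is clearly optimal. So is the order of the logarithm of the Grashof number $|f|/\nu^2$, by the upper bound of CLT [5] on the dimension of the global attractor.

**Theorem 3.** *Let $n=6$ and $\nu>0$. For some steady force, (1) has a Shilnikov saddle-focus homoclinic orbit inside a locally attracting three-dimensional centre manifold. For a nonempty open set of forces, it has a horseshoe and positive topological entropy.*

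Two standard tools are used repeatedly.

**(A)** Normally attracting manifolds persist, and move little in $C^{\ell+1}$, under $C^{\ell+1}$-small perturbations [11, 12]. Hence carrying $X$ within $\delta$ is an open property.

**(B)** Consider $\dot y=U_\epsilon(y,z)$, $\epsilon\dot z=V_\epsilon(y,z)$, where $U_\epsilon\to U_0$ and $V_\epsilon\to V_0$ on bounded sets with all derivatives in $(y,z,\lambda)$. Suppose that $V_0$ vanishes on a smooth graph $z=\zeta(y)$, and that the spectrum of $D_zV_0$ there lies in the open left half-plane. If $\dot y=U_0(y,\zeta(y))$ carries $X$ within $\delta$, then so does the full system for small $\epsilon>0$.

Indeed, Fenichel's theorem [13] gives a locally invariant graph that tends to $\zeta$ in any fixed $C^j$ norm and attracts at a rate of order $1/\epsilon$. One then applies (A) on that graph. For $n=\infty$ we need only the case $V_\epsilon=L_sz+O(\epsilon)$, with $L_s$ generating an exponentially decaying analytic semigroup. This is the centre manifold theorem with parameters [14, Chaps. 6 and 9].

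We begin with degenerate fixed points, first in six dimensions.

*Proof of Theorem 3.* We use a theorem of Ibáñez and Rodríguez [15], completed in [16]. Consider $\dddot x=F(x,\dot x,\ddot x;g)$ with $F_x(0;g)\equiv0$, and put $\mu(g)=(F,F_{\dot x},F_{\ddot x})(0;g)$. Suppose that at $g_*$ we have $\mu=0$, $\operatorname{rank}d\mu=3$, $F_{xx}(0)\ne0$ and $F_{x\dot x}(0)\neq0$. Then small Shilnikov homoclinic orbits occur for $g$ arbitrarily near $g_*$. The proof uses finitely many derivatives, so the theorem applies on centre manifolds, as in [17]. Such orbits are accompanied by horseshoes [18], which persist under perturbation. It remains to verify the hypotheses.

*A triple zero.* Take $u=(u_1,0,0,u_4,0,u_6)$. By (3), shell 1 decouples with eigenvalue $-1$. The other shells form a tree with links 2–3, 3–5, 4–5 and 5–6. The products $L_{ij}L_{ji}$ on these links are $P,-Z,-Y,2Z$, where

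$$P=2^{10}(u_1-32u_4)(u_1+16u_4),\qquad Z=2^{21}u_4^2,\qquad Y=2^{27}u_6^2 .$$

Any positive $P,Y,Z$ are attained with $u_4,u_6>0$ and two distinct values of $u_1$, and they are local coordinates near either choice. Write $P=64+1/\varepsilon$. The Schur complement of $s-L$ at shell 5 is

$$G(s)=s+256+\frac{Y}{s+64}-\frac{2Z}{s+1024}+\frac{Z(s+4)}{s^2+20s-1/\varepsilon}.$$

With $y=Y/Z$ and $z=1/Z$, the condition $G=O(s^3)$ reads

$$\begin{aligned}
256z+2^{-6}y-2^{-9}-4\varepsilon&=0,\\
z-2^{-12}y+2^{-19}-\varepsilon-80\varepsilon^2&=0,\\
2^{-18}y-2^{-29}-24\varepsilon^2-1600\varepsilon^3&=0.
\end{aligned}\tag{5}$$

The last two equations give $y$ and $z$, and the first becomes

$$252\varepsilon+512000\varepsilon^2+32768000\varepsilon^3=315\cdot2^{-17}.$$

This has a simple root with $9\cdot10^{-6}<\varepsilon<10^{-5}$. At this root, $y>0$ and $z>\varepsilon-2^{-19}>7\cdot10^{-6}$. Hence $P<1.2\cdot10^5$ and $Z<1.5\cdot10^5$. The characteristic polynomial is

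$$s^3(s+1)(s^2+1364s+371008-P-Z+Y),$$

so its three nonzero roots are stable.

The kernel of $L$ is spanned by the single vector $r$ with

$$r_1=0,\quad r_2=J_{23}r_3,\quad r_3=-2^{15}\varepsilon u_4,\quad r_4=512u_6,\quad r_5=1,\quad r_6=-u_4 .$$

Thus zero has one Jordan block, and the flow on the centre manifold can be written as $\dddot x=F$.

*The condition on $F_{xx}$.* The matrix $\kappa J$ is symmetric for the diagonal matrix $\kappa$ with

$$(\kappa_3,\kappa_4,\kappa_5,\kappa_6)=(-\tfrac1{512},-\tfrac1{32},1,16),\qquad \kappa_2=\kappa_3J_{32}/J_{23},\qquad\kappa_1=1.$$

Hence $\Gamma^{-1}\kappa r$ is a left null vector of $L$, and $F_{xx}$ is a nonzero multiple of

$$\langle\kappa r,N(r)\rangle=\sum_i(512\kappa_i-16\kappa_{i+1}-\kappa_{i+2})\,r_ir_{i+1}r_{i+2}.\tag{6}$$

The terms $i=2,3,4$ add up to $48u_4r_4(r_3^2+1024\varepsilon+1)\ne0$. We may therefore translate $x$ so that $F_x(0;g)\equiv0$.

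*The rank condition.* Since $g$ can move in every direction, $d\mu_1\ne0$. Now vary the fixed point $u$, with $g=u-N(u)$. Along these variations $d\mu_1=0$. Up to sign, the coefficients of the cubic centre factor of the characteristic polynomial vary by

$$F_{xx}dx,\qquad d\mu_2+F_{x\dot x}dx,\qquad d\mu_3+F_{x\ddot x}dx.\tag{7}$$

These three forms are independent, because the solution of (5) is nondegenerate. Hence $d\mu$ has rank 3.

*The condition on $F_{x\dot x}$.* Vary $u$ in the direction $r$, so that $dg=0$. By (7), it suffices to show that the coefficient of $s$ in the centre factor has nonzero derivative.

Let $r(s)$ have $r_5(s)=1$ and solve all rows of $(s-L)r(s)=0$ except the fifth. The derivative of $G$ is $-256\,\Omega(s)$, where $\Omega(s)=\langle\kappa r(s),J(r)r(s)\rangle$. Modulo $s^3$, the derivative of the centre factor is $\Omega$ times an invertible power series, and this series is the same for both choices of $u_1$.

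In $\Omega$, only the triad $(2,3,4)$ depends on that choice. With $\rho_i=r_i(s)/r_i$, its contribution is

$$r_3^2r_4\Big\{32u_4(\rho_2\rho_3+\rho_2\rho_4+\rho_3\rho_4)+u_1\big[\tfrac12\rho_2(\rho_3+\rho_4)-\rho_3\rho_4\big]\Big\}.$$

The functions $\rho_2,\rho_3,\rho_4$ are the same for both choices. Their slopes at $0$ are $20\varepsilon$, $\frac14+20\varepsilon$ and $-\frac1{64}$. The square bracket is therefore $(10\varepsilon-\frac{15}{128})s+O(s^2)$. So the two choices of $u_1$ give different derivatives, and at least one is nonzero. ∎

With more shells, we use fixed points that have many zero eigenvalues. A *chain* is a system

$$\dot x_j=\phi_j(x_j)+b_jx_{j+1}+c_{j-1}x_{j-1},\qquad1\le j\le m,\quad x_0=x_{m+1}=0.\tag{8}$$

Here the $\phi_j$ are polynomials, all coefficients are smooth in $\lambda$, and $b_j,c_j$ never vanish. The chain is *elementary* if all $b_jc_j<0$ and each $\phi_j$ is quadratic with a nowhere vanishing leading coefficient $\alpha_j$. In the next four lemmas, "carries $X$" means within the same fixed $\delta$.

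**Lemma 1.** *If an elementary chain with $m$ sites carries $X$, then so does (2), for $10m-1\le n\le\infty$ and suitable forces $g_\lambda$ supported on $i<10m$ with $|g_i|<1$. If $\Lambda$ is a point, nearby forces also work.*

*Proof. One cell.* Consider shells $1,\dots,9$ and the state $Ae_3+Be_7$. For $B=0$, the only nondiagonal block of $L$ is on shells $1,2,4,5$. This block, and the idea of repeating it on separated shells, appear in CLT [6]. With $a=16A^2$, its characteristic polynomial is

$$s^4+325s^3+(17988-6144a)s^2+(83200+2678784a)s+65536(1+543a-512a^2).$$

The constant term has a simple root $a\in(1,1.1)$. There the other coefficients are positive, and

$$325(17988-6144a)>3.6\cdot10^6>83200+2678784a .$$

By the Routh–Hurwitz criterion, zero is a simple eigenvalue and all the others are stable. The implicit function theorem gives a smooth $A(B)$ for which this remains true for small $B$.

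Let $r$ be the null vector with $r_5=1$. Then $r_3=r_7=0$. At $B=0$, the equations $r=Jr$ give $r_4=-1/A$ and $r_1\ne0$. The rows

$$r_6=512Br_8-16B,\qquad r_8=-16Br_9-Br_6,\qquad r_9=-Br_8$$

give $r_6=-16B+O(B^3)$ and $r_9=-16B^3+O(B^5)$. Thus $r_1r_9\ne0$ for small $B\neq0$.

By (3), $\kappa J$ is now symmetric for $\kappa_3=\kappa_7=1$ and

$$(\kappa_1,\kappa_2,\kappa_4,\kappa_5,\kappa_6,\kappa_8,\kappa_9)=(1,-2^5,2^{14},2^{18},-2^{23},2^{32},2^{36}).$$

Since zero is a simple eigenvalue, $\Delta(B)=\langle\Gamma^{-1}\kappa r,r\rangle$ is nonzero and has constant sign near $B=0$. Only $i=4$ contributes to (6), so

$$q(B):=\langle\kappa r,N(r)\rangle=3\cdot2^{22}r_4r_6 .$$

This function has a simple zero at $B=0$.

*Coupled cells.* For $j=1,\dots,m$, place a cell with small parameter $B_j\neq0$ on shells $10j-9,\dots,10j-1$. Call the resulting state $u^*$ and the null vectors $r^{(j)}$, indexed within each cell. The Jacobian is block diagonal, with a semisimple zero eigenvalue of multiplicity $m$ and otherwise stable spectrum. Put

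$$p=\sum_{j<m}p_je_{10j},\qquad\mu=\sum_{j\le m}\mu_je_{10j-5},\qquad g=u^*+\eta p+\eta^2\mu,\qquad u=u^*+\eta(p+w).$$

The occupied shells of $u^*+\eta p$ are at least three apart, so $N(u^*+\eta p)=0$. Equation (2) becomes exactly

$$\dot w=Lw+\eta\,\Gamma\big(J(p)w+N(w)+\mu\big).$$

In the time $\eta t$, this has the form (B), with slow part $w=\sum y_jr^{(j)}$. A triad that meets two cells contains a shell $10j$, where this $w$ vanishes. So $N(w)$ does not couple the slow variables. By (3), the limit system is

$$\Delta_j\dot y_j=q(B_j)y_j^2+l_jy_j+\mu_j+2^{45}\pi_jy_{j+1}-\pi_{j-1}y_{j-1}.\tag{9}$$

Here $\Delta_j=4^{-10(j-1)}\Delta(B_j)$, the coefficients $l_j$ do not depend on $\mu$, and the numbers $\pi_j=p_jr_9^{(j)}r_1^{(j+1)}$ can be chosen freely.

*Matching the chain.* Put $\theta_1=1$ and $\theta_{j+1}=-2^{-45}\theta_jb_j/c_j>0$. For a large constant $R$, the equation

$$\frac{q(B_j)}{\Delta_j|\Delta_j|^{1/2}}=\frac{\alpha_j}{R\,\theta_j^{1/2}}$$

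has a unique small solution $B_j\ne0$, smooth in $\lambda$. Set

$$R_j=R(\theta_j/|\Delta_j|)^{1/2},\qquad\pi_j=2^{-45}b_j\Delta_jR_j/R_{j+1},\qquad y_j=R_jx_j+t_j .$$

Then (9) has quadratic coefficients $\alpha_j$ and upper couplings $b_j$. Since all $\Delta_j$ have the same sign, its lower couplings are $-2^{-45}b_j\theta_j/\theta_{j+1}=c_j$. Choose the shifts $t_j$ to match the linear terms of $\phi_j$, and then the $\mu_j$ to match the constant terms.

Now (B) applies for small $\eta$, and $|g_i|<1$ because $A^2$ is close to $a/16$. Adding an arbitrary small force to $\mu$ changes the reduced system only slightly, which gives the last assertion. ∎

We turn to the attracting manifolds that chains can have.

**Lemma 2.** *If a chain carries $X$, then so does an elementary chain.*

*Proof.* Add a small multiple of a high power of $x_j$ to each $\phi_j$. By (A), we may thus assume that every $\phi_j$ has degree at least 2 and a nowhere vanishing leading coefficient.

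Suppose that $\phi_j$ has degree $p+1\ge3$ and leading coefficient $\phi^*$. Write $(1-\sqrt{1-4w})/2=\sum_{i\ge1}C_iw^i$, where $C_1=1$ and all $C_i>0$. For small $\alpha>0$, put

$$K=\frac{\phi^*}{C_{p+1}\alpha^p},\qquad\tilde\phi(x)=\phi_j(x)-K\sum_{i=1}^{p+1}C_i\alpha^{i-1}x^i .$$

Then $\tilde\phi$ has degree $p$. Its leading coefficient is of exact order $1/\alpha$, so it never vanishes. Insert a new site $z$ after $x_j$:

$$\dot x_j=\tilde\phi(x_j)+Kz+c_{j-1}x_{j-1},\qquad\epsilon\dot z=-z+\alpha z^2+x_j+b_jx_{j+1}/K ,$$

and replace $x_j$ by $z$ in the equation for $x_{j+1}$. The stable root of the fast equation is $z=\sum C_i\alpha^{i-1}(x_j+b_jx_{j+1}/K)^i$. On it,

$$z=x_j+O(\alpha),\qquad\tilde\phi(x_j)+Kz=\phi_j(x_j)+b_jx_{j+1}+O(\alpha),$$

with all derivatives on bounded sets. Fix $\alpha$ by (A), and then $\epsilon$ by (B). Finitely many such steps make every site quadratic.

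Each product $b_jc_j$ has constant sign on $\Lambda$. If it is positive, insert a site with $\epsilon\dot z=-z+x_j-b_jx_{j+1}$. In the two neighbouring equations, replace $b_jx_{j+1}$ by $x_j-z$, and $c_jx_j$ by $c_jz+b_jc_jx_{j+1}$. The slow system is the old chain, and the two new links have the negative products $-1/\epsilon$ and $-b_jc_j/\epsilon$. Apply (B), and then add a small $z^2$ term by (A). ∎

The central step is to emulate a scalar equation of any order,

$$\xi^{(d)}=F_\lambda(\xi,\xi',\dots,\xi^{(d-1)}),\tag{10}$$

where $F_\lambda$ is a polynomial with coefficients smooth in $\lambda$.

**Lemma 3.** *If (10) carries $X$, then so does a chain.*

*Proof.* Write $D$ for the time derivative. The *weight* of a monomial $\prod\xi^{(i_h)}$ is $\sum i_h$. Let $F$ have degree at most $\bar p$ and weight at most $W$, and let $\mathcal F$ be the finite-dimensional space of all differential polynomials with these bounds.

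*Step 1: raising the order.* Fix $k>\max(2W,d)$. For small $\eta>0$, the equation $(1+\eta D)^{k-d}D^d\xi=F$ carries $X$. This follows from (B), with fast variables $(\eta D)^i\xi^{(d)}$ for $0\le i<k-d$. Fix $\eta$ and divide by $\eta^{k-d}$ to get

$$Q(D)\xi=\tilde F,\qquad\tilde F\in\mathcal F,\tag{11}$$

where $Q$ is monic of degree $k$ and independent of $\lambda$.

*Step 2: a chain as a scalar equation.* Consider

$$\dot x_j=-a_jx_j+x_{j+1}+\gamma_{j-1}x_{j-1}+\epsilon\psi_j(x_j),\qquad\deg\psi_j\le\bar p.\tag{12}$$

Define the characteristic polynomials of the leading and trailing blocks by

$$P_{j+1}=(s+a_j)P_j-\gamma_{j-1}P_{j-1},\qquad\Pi_{j-1}=(s+a_j)\Pi_j-\gamma_j\Pi_{j+1},$$

with $P_0=\Pi_{m+1}=0$ and $P_1=\Pi_m=1$. The full characteristic polynomial is $\chi=P_{m+1}=\Pi_0$. We have

$$\gamma_1\cdots\gamma_{j-1}\Pi_j\equiv\Pi_1P_j\pmod\chi,\tag{13}$$

because both sides obey the same recurrence and agree modulo $\chi$ for $j=1,2$.

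Put $\xi=x_1$. The first $m-1$ equations of (12) give $x_j=P_j(D)\xi+\epsilon E_j$, where $E_j$ is a polynomial in $\epsilon,\xi,\dots,\xi^{(j-2)}$. Hence $\xi,\dots,\xi^{(m-1)}$ are global coordinates. Apply $\Pi_j(D)$ to the $j$th equation and sum over $j$. The linear terms telescope, leaving

$$\chi(D)\xi=\epsilon\sum_j\Pi_j(D)\,\psi_j\big(P_j(D)\xi\big)+\epsilon^2E.\tag{14}$$

Here $E$ is polynomial in these coordinates, in $\epsilon$ and in the coefficients of (12). Let $\mathcal L\psi\in\mathcal F$ be the part of weight at most $W$ of the sum in (14). It is linear in $\psi=(\psi_j)$.

*Step 3: a stable block that spans $\mathcal F$.* Identify a monomial $\xi^{(i_1)}\cdots\xi^{(i_p)}$ with the symmetrization of $s_1^{i_1}\cdots s_p^{i_p}$. The degree-$p$ part of $\mathcal F$ becomes the algebra $\mathcal A_p$ of symmetric polynomials in $s_1,\dots,s_p$, modulo terms of degree above $W$. The operator $D$ becomes multiplication by $s_0=s_1+\dots+s_p$.

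We claim that there is a block of $m_0$ sites, with stable linear part and all $\gamma_j\ne0$, for which the elements

$$P_j(s_0)P_j(s_1)\cdots P_j(s_p),\qquad j\le m_0,\tag{15}$$

span $\mathcal A_p$ for every $1\le p\le\bar p$.

First take all $\gamma_j=0$ and all $a_j>0$. Then (15) equals $\Theta_{a_1}\cdots\Theta_{a_{j-1}}$, where $\Theta_a=\prod_{i=0}^p(a+s_i)$ is a unit of $\mathcal A_p$. The span of the $\Theta_a$ with $a>0$ contains their coefficients as polynomials in $a$. In terms of the elementary symmetric functions $\mathsf e_i$ of $s_1,\dots,s_p$, these include

$$1,\qquad2\mathsf e_1,\qquad\mathsf e_i+\mathsf e_1\mathsf e_{i-1}\quad(2\le i\le p),$$

which generate $\mathcal A_p$. So finite products of the $\Theta_a$ span $\mathcal A_p$, and they still do after multiplication by any unit.

Consequently, if the elements (15) obtained so far do not span, some finite continuation of the sequence $a_j$ enlarges their span. After finitely many continuations they span every $\mathcal A_p$. Spanning and stability are open conditions, so they persist for small nonzero $\gamma_1,\dots,\gamma_{m_0-1}$. This proves the claim.

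*Step 4: a slow block.* We append $k$ further sites, depending continuously on a small $\sigma\ge0$, so that all links are nonzero and

$$\chi=Q_\sigma H_\sigma,\qquad Q_\sigma(s)=\sigma^kQ(s/\sigma),\quad Q_0=s^k,\quad H_\sigma\text{ stable}.\tag{16}$$

The operator $(x+y)(\partial_x-\partial_y)$ on binary forms of degree $k-1$ is nilpotent, because its two factors commute. In the monomial basis it is tridiagonal with nonzero off-diagonal entries. After a diagonal conjugation, it gives a block of the form (12) with $\Pi_{m_0}=s^k$ and some $\Pi_{m_0+1}$.

Keep this $\Pi_{m_0+1}$. Running the recurrence for $\Pi_j$ as Euclid's algorithm shows that every monic $\Pi_{m_0}$ near $s^k$ comes from a nearby block, which depends continuously on it. With $\gamma=\gamma_{m_0}$,

$$\chi=P_{m_0+1}\Pi_{m_0}-\gamma P_{m_0}\Pi_{m_0+1}.$$

The stable polynomial $P_{m_0+1}$ is invertible modulo $Q_\sigma$ for small $\sigma$. So there is a unique monic $\Pi_{m_0}=Q_\sigma+O(\gamma)$ of degree $k$ for which $Q_\sigma$ divides $\chi$. The quotient is $H_\sigma=P_{m_0+1}+O(\gamma)$. Fixing a small $\gamma\ne0$ gives (16).

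At $\sigma=0$, the congruence (13) holds modulo $s^k$, and its case $j=m$ shows that $\Pi_1(0)\ne0$. Since $k>W$, the map $\mathcal L$ sends $\psi_j=x^p$ to a nonzero multiple of (15) times the unit $\Pi_1(s_0)$. It sends $\psi_1=1$ to $\Pi_1(0)$. Hence $\mathcal L$ maps onto $\mathcal F$. By continuity, it has a uniformly bounded right inverse for small $\sigma$.

*Step 5: scaling.* Let $\tilde F_w$ be the part of $\tilde F$ of weight $w$. Choose

$$\epsilon=\sigma^{k-W},\qquad\mathcal L\psi=H_0(0)\sum_{w\le W}\sigma^{W-w}\tilde F_w,$$

with $\psi$ and its $\lambda$-derivatives bounded as $\sigma\to0$. Pass to the time $\sigma t$, and let $D$ now denote the derivative in this time. Use the coordinates

$$y=(\xi,\dots,D^{k-1}\xi),\qquad z_i=(\sigma D)^iQ(D)\xi\quad(0\le i<m_0).$$

The old $i$th derivative is $\sigma^iD^i\xi$. By induction on $i<m$, it equals $\sigma^{\min(i,k)}$ times a linear form in $(y,z)$ with bounded coefficients.

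Divide (14) by $\sigma^k$. The terms of weight at most $W$ in the sum give exactly $H_0(0)\tilde F$. The other terms of the sum give $\sigma^{-W}O(\sigma^{W+1})$, and the last term is $O(\sigma^{k-2W})$. Thus

$$Q(D)\xi=z_0,\qquad H_\sigma(\sigma D)z_0=H_0(0)\tilde F(y)+O(\sigma),$$

where the error is a polynomial in $(y,z)$ with coefficients $O(\sigma)$. This has the form (B). The fast part is stable, with equilibrium $z=(\tilde F,0,\dots,0)$, and the slow system is (11). ∎

The last lemma combines the derivative embedding of Takens [19] with Gramian feedback from control theory [20].

**Lemma 4.** *Under the hypothesis of Theorem 1, some equation (10) carries $X$.*

*Proof.* If $\Lambda$ is a point, first perturb $X$ slightly so that it has finitely many zeros, each with distinct eigenvalues.

*Embedding.* Put $d=2\dim M+\dim\Lambda+1$ and embed $M$ in a Euclidean space. Polynomials $h$ of degree at most $2d+1$ take arbitrary $d$-jets at any two distinct points. Let

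$$\Phi_\lambda=(h,X_\lambda h,\dots,X_\lambda^{d-1}h).$$

Suppose that $X_\lambda(x)\ne0$. A flow box at $x$ shows that $\Phi_\lambda(x)=\Phi_\lambda(x')$, for $x'\ne x$, imposes $d$ independent linear conditions on $h$. So does $D\Phi_\lambda(x)v=0$, for a unit vector $v$. The triples $(x,x',\lambda)$ and $(x,v,\lambda)$ form manifolds of dimension less than $d$. Hence almost every $h$ avoids all these coincidences.

Almost every $h$ also separates the zeros of $X$, and has $dh$ nonzero on each eigenvector of $DX$ at each zero. This makes $D\Phi$ injective there. For such $h$, every $\Phi_\lambda$ is an embedding.

Let $\Sigma\subset\mathbb R^d\times\Lambda$ be the union of the images, and extend $X_\lambda^dh\circ\Phi_\lambda^{-1}$ to a smooth function $F_0$. Then $\Sigma$ is invariant for $\xi^{(d)}=F_0$, and its flow is that of $X$.

*Attraction.* Let $\Psi_t$ be the normal linearized flow of this equation. Let $\bar e$ be the class of $e_d$ in the normal bundle, and put $\bar e_t(y)=\Psi_t^{-1}\bar e(\varphi_ty)$. A linear scalar equation of order $d$ with a free right-hand side can be steered from zero to any state in unit time. Therefore the vectors $\bar e_t(y)$, $0\le t\le1$, span the normal space at $y$. For each $\beta>0$, the form

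$$\mathcal G(y)=\int_0^1e^{-2\beta t}\,\bar e_t\otimes\bar e_t\,dt$$

is thus smooth and positive definite.

Choose a smooth $F_1$ that vanishes on $\Sigma$ and has normal derivative $-\frac12\mathcal G^{-1}\bar e$. Replacing $F_0$ by $F_0+F_1$ does not change the flow on $\Sigma$. Identify the normal spaces along an orbit by $\Psi_t$. The new normal variation $\zeta$ and the form $\mathcal G$ then satisfy

$$\dot\zeta=-\tfrac12\bar e_t\langle\mathcal G^{-1}\bar e_t,\zeta\rangle,\qquad\dot{\mathcal G}=2\beta\mathcal G-\bar e_t\otimes\bar e_t+e^{-2\beta}\bar e_{t+1}\otimes\bar e_{t+1}.$$

It follows that $V=\langle\mathcal G^{-1}\zeta,\zeta\rangle$ obeys $\dot V\le-2\beta V$. The tangential rates do not depend on $\beta$, so (4) holds for large $\beta$. Finally, approximate $F_0+F_1$ near $\Sigma$ by a polynomial and apply (A). ∎

*Proof of Theorem 1.* Apply Lemmas 4, 3, 2 and 1 in that order, and return from (2) to (1). ∎

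We now pass to tori and to chaos of high dimension.

*Proof of Corollary 2.* (a) The two-site chain

$$\dot x_1=x_1^2+\mu x_1+x_2,\qquad\dot x_2=\tfrac12x_2-x_1$$

is equivalent to

$$\ddot x+(1+\tfrac\mu2)x=(\mu+\tfrac12)\dot x+2x\dot x-\tfrac12x^2 .$$

It has a Hopf bifurcation at $\mu=-\frac12$. The first Lyapunov coefficient has the sign of the product of the coefficients of $x^2$ and $x\dot x$, which is negative. So a hyperbolic attracting cycle exists for $\mu$ slightly above $-\frac12$. Add a small $x_2^2$ term to the second equation, and normalize the period to $2\pi$.

Reversing angles if necessary, assume that all $\omega_j>\varrho>0$. Take $k$ uncoupled copies of this chain, and multiply the $j$th by $\omega_j+\varrho\sin\lambda_j$, where $\lambda\in\Lambda=\mathbb T^k$. The product of the cycles is a normally attracting torus with the linear flow $\omega+\varrho\sin\lambda$. Join the copies by small links with negative products. By (A) and Lemma 1 with $m=2k$, the model carries this family for any $\ell$ and $\delta$. After rescaling time, we obtain the fields $\omega+b+E_b$ for $b\in[-\varrho,\varrho]^k$, with $E_b$ continuous in $b$ and $\|E_b\|_{C^\ell}<\delta$.

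For large $\ell$, the Arnold–Moser theorem [21] gives a continuous map $\theta$ from a $C^\ell$ neighbourhood of the zero field to $\mathbb R^k$, with $\theta(0)=0$, such that $\omega+\theta(E)+E$ is conjugate to $\omega$. For small $\delta$, the map $b\mapsto\theta(E_b)$ sends the cube into itself. Brouwer's theorem gives a fixed point, and hence the required force.

(b) Let $X$ be the suspension of a hyperbolic automorphism of $\mathbb T^2$. Anosov flows form a $C^1$-open set. So Lemmas 4, 3 and 2 give one elementary chain, with $m$ sites say, that has a normally attracting 3-manifold with an Anosov flow.

Take $k$ uncoupled copies. The product manifold satisfies (4) with the same constants. It has a uniformly expanded subbundle of rank $k$, which dominates the sum of the flow and stable directions. Such a dominated splitting persists under $C^1$-small perturbations [12]. Join the copies by small links with negative products and apply Lemma 1. This needs fewer than $10mk$ shells, and $|g_i|<1$ gives $|f|/\nu^2<8^{10mk+1}$. ∎

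To summarize, the Gledzer model with a steady force and enough shells has attracting manifolds that display every structurally stable flow on a closed manifold. Changing $\nu$ only changes $g$ in (2), so the chaos of Corollary 2(b) persists over an interval of viscosities, with no stable periodic orbit on the manifold. Attracting three-frequency motion occurs for all $n\ge59$. Theorem 1 also applies to the suspensions of a path of diffeomorphisms, traversed forth and back. Hence any finite sequence of nondegenerate bifurcations of their periodic orbits occurs along a curve of forces. This covers any finite number of the frequency lockings and period doublings that make up the two routes observed in [4].

The forces used here are constructed for the purpose, and the particular choice $f_1=f_2=1$ of [4] is not treated. The horseshoes of Theorem 3 are not attractors. In Theorem 1 the force acts on many shells, the basins may be small, and there is no inertial range. Whether a force confined to the lowest shells produces an unbounded number of positive Lyapunov exponents as $\nu\to0$ remains open.
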